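\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\KK}{\mathbb K}

\title{Half a Pseudo-Photon:\\ Minimal Local Actions for Electric and Magnetic Currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many degrees of freedom a local action must carry if it is to give the Maxwell equations for $N$ photons with arbitrary conserved electric and magnetic currents. Any finite number of bosonic fields and derivatives is allowed. A translation invariant action has at least $4N$ gapless degrees of freedom, and a Lorentz invariant one contains each photon helicity twice. Pseudo-photon theories and Zwanziger's action attain this bound. When the action may depend on a non-trivial background, the minimum drops to exactly $2N+1$: one extra degree of freedom is unavoidable, and one suffices for any number of photons. For a single photon we give a minimal action in closed form. It contains two regular potentials and a non-integrable one-form, for which the direction of a rotating magnetic field can be used.
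\end{abstract}

\section{Introduction and Conclusion}

Magnetic currents violate the Bianchi identity, and Dirac accommodated them by attaching a string to each pole~\cite{Dirac}. Cabibbo and Ferrari used a second potential instead~\cite{CF}. In a local action this potential becomes a second photon, or pseudo-photon~\cite{two}. Castelo Ferreira~\cite{source} observed that the Maxwell action does not produce the equations of fields induced by a background that violates the Bianchi identity, and proposed the pseudo-photon as one possible remedy. His erratum reduces the example of that work to a toy model. The underlying question remains: what must any local action contain in order to give the Maxwell equations with both kinds of current?

The known answers are particular constructions. Zwanziger's action~\cite{Zw} and that of Barnich and Gomberoff~\cite{BG} are local in the currents, and have extra modes which are removed by boundary conditions. The Schwarz--Sen action~\cite{SS} and its covariant forms~\cite{PST} have no extra degrees of freedom, but couple to currents non-locally~\cite{MPS}. The recent action of~\cite{ACR} takes as its source a two-form potential for the currents. (If such a potential is given, one gauge field already suffices, as in Dirac's action.) Berkovits uses infinitely many fields~\cite{Berk}. The classical impossibility results concern the force between charges and poles~\cite{RR} or the one-photon exchange amplitude~\cite{Wein}. We know of no earlier bound on the field content valid for all local actions.

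We find the exact minimum. Let $\nu$ be the number of degrees of freedom, counted before boundary conditions are imposed, so that $N$ free photons have $\nu=2N$.
\begin{center}
\begin{tabular}{lll}
class of local actions & least $\nu$ & attained by\\ \hline
Poincar\'e invariant & $4N$ & photons and pseudo-photons\\
translation invariant & $4N$ & the same, or Zwanziger's action\\
arbitrary background & $2N+1$ & the actions of Sections~\ref{min} and~\ref{ex}
\end{tabular}
\end{center}
Thus the second photon suggested in~\cite{source} is forced in a Poincar\'e invariant theory. In a non-trivial background half of it is enough, and that half can be shared by all the photons. To our knowledge these are the first actions local in both currents, with finitely many fields, that have fewer extra modes than Zwanziger's. The construction borrows Rumin's reduction of the de~Rham complex on a contact manifold~\cite{Rumin} for $N=1$, and uses a theorem of Stafford~\cite{Staff} for general $N$. All results concern classical fields with prescribed currents.

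\section{Maxwell Equations}

We use forms on Minkowski space, with signature $(-+++)$ and orientation $dt\wedge dx\wedge dy\wedge dz$. Let $F$ be an $N$-tuple of two-forms, and let $J=(j,k)$ collect the electric and magnetic three-form currents. The Maxwell equations are
\begin{equation}
\mu F:=(d{*F},\,dF)=J,\qquad dJ=0. \label{max}
\end{equation}
The field induced by an external field $\bar F$, in the sense of~\cite{source}, obeys (\ref{max}) with $J=-\mu\bar F$. Up to boundary terms, field-independent terms and conventions, the pseudo-photon action is
\begin{equation}
S=\int -\tfrac12\, dA\wedge *dA+\tfrac12\, dC\wedge *dC+A\wedge j+C\wedge k,\qquad F=dA-*dC . \label{pseudo}
\end{equation}

\paragraph{Local actions.}
Let $\KK$ be the field of quotients of real analytic functions on a connected open region. Let $D=\KK[\partial_0,\dots,\partial_3]$ be the ring of differential operators, and $Q$ its skew field of fractions. A dagger denotes the formal adjoint, forms being paired by the wedge product. For real commuting fields $\phi=(\phi^1,\dots,\phi^n)$ consider
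\begin{equation}
S=\int d^4x\,\bigl(\tfrac12\,\phi\cdot K\phi-\phi\cdot LJ\bigr),\qquad F=P\phi+RJ ,\label{gen}
\end{equation}
where $K=K^\dagger$, $L$, $P$, $R$ are matrices over $D$. We call (\ref{gen}) \emph{admissible} if it has two properties.
\begin{itemize}
\item[(A)] \emph{The Maxwell equations follow from the field equations.} That is, $\mu F-J=M(K\phi-LJ)+Y\,dJ$ for some matrices $M,Y$ over $D$. Equivalently,
\begin{equation}
\mu P=MK,\qquad ML=1-\mu R+Yd. \label{A}
\end{equation}
\item[(B)] \emph{The currents need only be conserved.} That is, $rK=0$ implies $rL\mu=0$ for every row $r$ over $D$. This holds whenever the field equations are locally solvable for all conserved currents.
\end{itemize}
For a non-linear action, the identity in (A) can be linearized around any analytic solution. The bounds below therefore apply to every such linearization that satisfies (B).

\paragraph{Degrees of freedom.}
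A row $r\in D^n$ represents the local quantity $r\phi$. Gauge generators are the columns $g$ with $Kg=0$, and the rows that annihilate all of them form $\cG=D^n\cap Q^nK$. The gauge invariant quantities modulo the source-free field equations form the torsion module
\[
\cT=\cG/D^nK .
\]
In a finitely generated torsion $D$-module, the derivatives of order at most $l$ of the generators span a $\KK$-space of dimension $e\,l^3/3!+O(l^2)$. The integer $e\ge0$ is independent of the generators and additive in exact sequences. It is the number of free functions of three variables in the general solution. We set
\[
\nu=\tfrac12\,e(\cT).
\]
This is Einstein's count by the strength of the equations; see~\cite{count} for its algebraic form. A scalar field has $\nu=1$, and (\ref{pseudo}) has $\nu=4N$. The module $\cM=D^{6N}/D^{8N}\mu$ of the free Maxwell equations has $2N(l+1)(l+3)$ independent derivatives of order $l$, so $e(\cM)=4N$.

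\paragraph{Consequences of admissibility.}
We use two standard facts. First, $\mu'\mu=\Box$ for a homogeneous first order operator $\mu'$ with constant coefficients. Hence $\mu$ is injective over $Q$, and by counting ranks its image is $\ker d$. The adjoint acts on pairs of one-forms by $\mu^\dagger(a,c)=*da+dc$, and its kernel over $Q$ is $\im d$.

Second, $D$ is free over $\mathbb R[\partial]$, so the algebraic Poincar\'e lemma holds. A closed form of degree $1$, $2$ or $3$ with entries in $D$ is exact. Dually, a row $r$ acting on one-forms with $rd=0$ can be written as $r'd$.

By (B) there is a matrix $\Phi$ over $Q$ with $K\Phi=L\mu$. Then (\ref{A}) gives $\mu(P\Phi+R\mu)=\mu$, so
\begin{equation}
K\Phi=L\mu,\qquad P\Phi=1-R\mu. \label{Phi}
\end{equation}
The one-forms $L^\dagger\phi$ are the potentials to which the currents couple. Put $H=dL^\dagger$. If $Kg=0$, then $\mu Pg=0$ by (A) and $\mu^\dagger L^\dagger g=0$ by (B). Thus $Pg=0$ and $Hg=0$, and the rows of $P$ and $H$ belong to $\cG$.

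\begin{theorem}\label{t1}
Every admissible action has $\nu\ge 2N+1$.
\end{theorem}

\begin{proof}
By (\ref{A}), the map $r\mapsto rP$ sends $\cM$ to $\cT$. It is injective: if $rP=sK$, multiplication by $\Phi$ gives $r=(sL+rR)\mu$. Hence $e(\cT)=4N+e(\cT/\cM)$. By Lemma~\ref{even} of the Appendix, $e(\cT)$ is even. It remains to exclude $e(\cT/\cM)=0$. We show that this would give the Coulomb field a local potential.

Suppose $e(\cT/\cM)=0$. Let $I\subset D$ be the left ideal that annihilates all rows of $H$ in $\cT/\cM$. Then $D/I$ embeds in a finite sum of copies of $\cT/\cM$, so $I\neq0$ and $e(D/I)=0$. For each $\xi\in I$ there are matrices $s,r$ over $D$ with $\xi H=sK+rP$. By (\ref{Phi}),
\begin{equation}
\xi H\Phi=sL\mu+r(1-R\mu). \label{xi}
\end{equation}
The right side has entries in $D$. By Lemma~\ref{hart} of the Appendix, so does $H\Phi$. Since $dH\Phi=0$, we can write $H\Phi=dV$ with $V$ over $D$. Using (\ref{xi}) and $\mu P=MK$, we find
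\[
\xi\,(H-dVP)=(s-sLM+rRM)\,K .
\]
Multiply on the right by $M^\dagger$. The adjoints of (\ref{A}) give $KM^\dagger=P^\dagger\mu^\dagger$ and $HM^\dagger=d-dR^\dagger\mu^\dagger$. Therefore
\[
\xi\,(d-dVPM^\dagger)=q_\xi\,\mu^\dagger
\]
with $q_\xi$ over $D$. Since $\mu$ is injective, $q=\xi^{-1}q_\xi$ is independent of $\xi\ne0$. By Lemma~\ref{hart} again, $q$ has entries in $D$.

Next, $\mu PM^\dagger d=MP^\dagger\mu^\dagger d=0$. Thus $PM^\dagger d=0$, and $PM^\dagger=Zd$ with $Z$ over $D$. We have obtained an identity of differential operators,
\begin{equation}
(1-dVZ)\,d=q\,\mu^\dagger . \label{flux}
\end{equation}

Choose a ball on which all its coefficients are analytic. Let $f_0$ be the Coulomb field of a static charge whose world line crosses the ball, and put $f=(f_0,-{*f_0})$. Away from the world line, $f$ is locally $(da,dc)$ with $\mu^\dagger(a,c)=0$. So (\ref{flux}) gives $f=d(VZf)$ on the ball minus the line. The form $VZf$ is smooth and single-valued there. By Stokes' theorem $*f_0$ has no flux through a small sphere around the charge, which is false.
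\end{proof}

\paragraph{Trivial backgrounds.}
Suppose now that $K,L,P,R$ have constant coefficients. Freezing the coefficients of $M$ and $Y$ at a point preserves (\ref{A}), so all these matrices can be regarded as polynomials in the momentum $p$, and $\Phi$ as rational in $p$.

Let $\Delta(p)$ be the greatest common divisor of the minors of $K$ of size $\operatorname{rank}K$. The dispersion relation is $\Delta=0$, and the Smith form of $K$ at each irreducible factor of $\Delta$ shows that $2\nu=\deg\Delta$. Let $2\nu_0$ be the order of vanishing of $\Delta$ at $p=0$. In a generic frame exactly $2\nu_0$ frequencies tend to zero with the wave vector, so $\nu_0\le\nu$ counts the gapless degrees of freedom.

If $K,L,P,R$ are also Lorentz covariant, then on the plane $p_x=p_y=0$ they split into blocks of definite angular momentum $h$ about the $z$ axis. Let $\Delta_h$ be the corresponding divisor for the block $K_h$, a polynomial in $p_\pm=p_t\pm p_z$. Its order of vanishing on the light ray along $+z$ is the multiplicity of massless helicity $h$. A double pole thus counts twice.

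\begin{theorem}\label{t2}
Every admissible action with constant coefficients has $\nu_0\ge 4N$. If it is Lorentz covariant, each of the massless helicities $+1$ and $-1$ has multiplicity at least $2N$.
\end{theorem}

\begin{proof}
For rational matrices $r=r'K$ and $s=Ks'$, write $rK^{-1}s=r'Ks'$; this depends only on $r$ and $s$. Fix an irreducible polynomial, and let $\mathcal O$ be the ring of rational functions whose denominators are prime to it. If $r$, $s$ and a square matrix $G$ have entries in $\mathcal O$, then
\begin{equation}
\Delta\,\det(G+rK^{-1}s)\in\mathcal O. \label{gram}
\end{equation}
To see this, bring $K$ to Smith form $\operatorname{diag}(\delta,0)$ over $\mathcal O$. Then $r=(r_1,0)$, $s=\binom{s_1}{0}$, and (\ref{gram}) equals $\det\left(\begin{smallmatrix}\delta&s_1\\-r_1&G\end{smallmatrix}\right)$ up to a unit.

Let $W=PK^{-1}P^\dagger$ be the propagator of $F$, and let $\Gamma$ be any polynomial $6N\times6N$ matrix. By (\ref{Phi}) and its adjoint,
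\begin{equation}
T:=\begin{pmatrix}\Gamma&R\mu\\ \mu^\dagger R^\dagger&0\end{pmatrix}
+\begin{pmatrix}P\\ \mu^\dagger L^\dagger\end{pmatrix}K^{-1}\begin{pmatrix}P^\dagger&L\mu\end{pmatrix}
=\begin{pmatrix}W+\Gamma&1\\1&X\end{pmatrix},\label{T}
\end{equation}
where $X=\mu^\dagger L^\dagger K^{-1}L\mu$. By (\ref{gram}), both $\Delta\det T$ and $\Delta X$ are polynomial.

Now take the irreducible polynomial to be $p^2$. The conserved currents with entries in $\mathcal O$ form a direct summand of $\mathcal O^{8N}$ of rank $6N$. Let $E$ be a basis matrix for it, and write $\mu=E\mu_0$. On the light cone $\mu$, and hence $\mu_0$, annihilates the $2N$ plane wave polarizations. So $(p^2)^{2N}$ divides $\det\mu_0$ and $\det\mu_0^\dagger$. Also $T=\operatorname{diag}(1,\mu_0^\dagger)\,T'\operatorname{diag}(1,\mu_0)$, where $T'$ is defined like $T$ with $E$ in place of $\mu$. Applying (\ref{gram}) to $T'$ gives
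\begin{equation}
\Delta\,\det T=(p^2)^{4N}\,\chi_\Gamma(p),\qquad \chi_\Gamma\ \text{a polynomial}. \label{det}
\end{equation}

The matrix $\mu W=MP^\dagger$ is polynomial and satisfies $p\wedge\mu W=0$, so it vanishes at $p=0$. Applying $\mu'$ shows that $p^2W$ is a polynomial vanishing to second order. Hence $W(\tau v)$ is polynomial in $\tau$ whenever $v^2\ne0$.

Choose such a $v$ on which the lowest homogeneous part of $\Delta$ is non-zero. Take a linear function $\ell$ with $\ell(v)=1$, and put $\Gamma(p)=-W(\ell(p)v)$. On the line $p=\tau v$ the upper left block of $T$ vanishes, so $\det T=\pm1$. By (\ref{det}), $\tau^{8N}$ divides $\Delta(\tau v)$. This proves $\nu_0\ge4N$.

In the covariant case, a generic momentum can be moved into the plane $p_x=p_y=0$. So $K$ has its generic rank there, and (\ref{T}) restricts to the block $h=1$. In this block $\mu$ and $\mu^\dagger$ are $2N\times2N$ matrices with determinants proportional to $(p_+p_-)^N$. The argument for (\ref{det}) shows that $(p_+p_-)^{2N}$ divides $\Delta_1\det T_1$. Choosing $v$ in the plane, we conclude that $\Delta_1$ vanishes to order at least $4N$ at the origin.

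Boost covariance gives $\Delta_1=p_+^{n_+}p_-^{n_-}\psi(p_+p_-)$ with $\psi(0)\neq0$, so $n_++n_-\ge4N$. The relation $K(p)^T=K(-p)$ gives $\Delta_{-1}(p)\propto\Delta_1(-p)$. A half turn about the $x$ axis gives $\Delta_{-1}(p_+,p_-)\propto\Delta_1(p_-,p_+)$. Hence $n_+=n_-\ge2N$, and this is the multiplicity of both helicities.
\end{proof}

The action (\ref{pseudo}) is admissible and attains both bounds. The covariant statement may be viewed as a Lagrangian counterpart of Weinberg's observation that one-photon exchange between a charge and a pole is not Lorentz invariant~\cite{Wein}. It assumes neither positivity nor a force law.

\section{Minimal Actions}\label{min}

\begin{theorem}\label{t3}
For every $N\ge1$ there is an admissible action with polynomial coefficients and $\nu=2N+1$. Every smooth solution $(F,J)$ of (\ref{max}) on $\mathbb R^4$ comes from a smooth solution of its field equations.
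\end{theorem}

\begin{proof}
\emph{The action.} Let $\pi=\pi^2$ be a differential operator on $N$-tuples of two-forms. For one-forms $A,C$ and two-forms $\Omega$, put
\begin{equation}
S_\pi=\int-\tfrac12F\wedge*F+dC\wedge\Sigma+A\wedge j-C\wedge k,\qquad \Sigma=\pi\Omega,\quad F=dA+\Sigma . \label{Spi}
\end{equation}
The field equations are $d{*F}=j$, $d\Sigma=k$ and $\pi^\dagger\Sigma'=0$, where $\Sigma'=*F-dC$. So (A) holds. Besides (\ref{max}) we have two equations for Dirac string fields,
\begin{equation}
d\Sigma=k,\quad \Sigma\in\im\pi;\qquad\qquad d\Sigma'=j,\quad \Sigma'\in\ker\pi^\dagger. \label{str}
\end{equation}
Conversely, given solutions of (\ref{max}) and (\ref{str}), the forms $F-\Sigma$ and $*F-\Sigma'$ are closed. They provide $A$ and $C$, and we may take $\Omega=\Sigma$.

\emph{The projector.} Single out a coordinate $w$ and use vector notation in the other three. No metric is involved. Write $\Sigma=b+dw\wedge\varepsilon$ and $k=\rho+dw\wedge\kappa$. Then $dk=0$ reads $\partial_w\rho=\dv\kappa$, and $d\Sigma=k$ reads
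\begin{equation}
\dv b=\rho,\qquad \partial_wb-\curl\varepsilon=\kappa . \label{b}
\end{equation}
Suppose we have differential operators in the three coordinates, independent of $w$, forming an $m\times3N$ matrix $\alpha$ and a $3N\times m$ matrix $\gamma$ with
\begin{equation}
\alpha\,\curl\gamma=1_m . \label{key}
\end{equation}
Then
\[
\pi(b,\varepsilon)=(b-\curl\gamma\alpha b,\ \gamma\alpha\curl\varepsilon)
\]
is a projector. Since $\Sigma\wedge\Sigma'=\varepsilon\cdot b'+b\cdot\varepsilon'$ and $\curl$ is self-adjoint,
\begin{equation}
\im\pi=\{\alpha b=0,\ \varepsilon\in\im\gamma\},\qquad
\ker\pi^\dagger=\{\gamma^\dagger b'=0,\ \varepsilon'\in\im\alpha^\dagger\}. \label{im}
\end{equation}
The pair $(\gamma^\dagger,\alpha^\dagger)$ also satisfies (\ref{key}). The two systems in (\ref{str}) therefore have the same form, and it suffices to treat the first.

\emph{Solvability.} Choose $b_0$ with $\dv b_0=\rho|_{w=0}$, and set
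\[
\varepsilon=-\gamma\alpha\kappa,\qquad b=(1-\curl\gamma\alpha)\Bigl(b_0+\int_0^w\kappa\,dw'\Bigr).
\]
This is smooth, lies in $\im\pi$ and solves (\ref{b}). So every smooth solution of (\ref{max}) lifts to a solution of the field equations, and (B) holds.

\emph{The count.} The action is invariant under $\delta A=d\lambda$, $\delta C=d\lambda'$ and $\delta\Omega=(1-\pi)\Lambda$. By the Poincar\'e lemma, every gauge invariant quantity is a combination of derivatives of $dA$, $dC$ and $\Sigma$. Thus $\cT$ is generated by $F$, $\Sigma$ and $\Sigma'$, and $F$ contributes $4N$ to $e(\cT)$.

For $k=0$, write $\varepsilon=\gamma u$ and apply $\alpha$ to the second equation of (\ref{b}). This gives $u=0$, leaving
\begin{equation}
\varepsilon=0,\qquad \partial_wb=0,\qquad \dv b=0,\qquad \alpha b=0. \label{hom}
\end{equation}
So $b$ consists of $3N$ functions of three variables subject to $N+m$ equations. These equations are independent over the ring of operators in three variables: multiplying a relation $r\dv+r'\alpha=0$ on the right by $\curl\gamma$ gives $r'=0$, and then $r=0$. Hence $\Sigma$ contributes at most $2N-m$ to $e(\cT)$, and so does $\Sigma'$. We obtain
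\begin{equation}
\nu\le 4N-m. \label{count}
\end{equation}

\emph{A solution of (\ref{key}) with $m=2N-1$.} Let $\mathcal A$ be the Weyl algebra of differential operators in three variables with real polynomial coefficients. Stafford's theorem states that every finitely generated left $\mathcal A$-module is the direct sum of a free module and a module of rank at most one~\cite{Staff}; a constructive proof is in~\cite{QR}.

The module $\mathcal A^{3N}/\mathcal A^N\dv$ has rank $2N$, so it has a free summand of rank $m=2N-1$. The inclusion of this summand is represented by an $m\times3N$ matrix $\alpha$. The projection onto it is represented by a $3N\times m$ matrix $\beta$ with $\dv\beta=0$ and $\alpha\beta=1_m$. The algebraic Poincar\'e lemma holds over $\mathcal A$ for the same reason as over $D$, and gives $\beta=\curl\gamma$. Now (\ref{count}) gives $\nu\le2N+1$, and Theorem~\ref{t1} gives equality.
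\end{proof}

For $m=0$, eliminating $\Sigma$ from (\ref{Spi}) gives Zwanziger's action, which has $\nu=4N$ by (\ref{count}) and Theorem~\ref{t2}. For $m>0$, equation (\ref{key}) has no solution with constant coefficients, because its left side would vanish at zero momentum. This is where the background is needed.

\section{An Example}\label{ex}

For $N=1$ a minimal action can be written using only the two potentials of (\ref{pseudo}). Let $\theta$ be an analytic one-form with $\theta^2\neq0$. Split each two-form as $X=X_\parallel+X_\perp$, where $X_\parallel=\theta\wedge i_\theta X/\theta^2$. The Hodge star exchanges the two subspaces. Define
\begin{align}
S_\theta&=\int-\tfrac12(dA)_\perp\wedge*(dA)_\perp-\tfrac12(dC)_\perp\wedge*(dC)_\perp-(dC)_\perp\wedge dA+A\wedge j-C\wedge k, \label{Sth}\\
F&=(dA)_\perp-*(dC)_\perp .\nonumber
\end{align}

\begin{theorem}\label{t4}
If $\theta\wedge d\theta\ne0$, then $S_\theta$ is admissible and has $\nu=3$. If $\theta\wedge d\theta$ vanishes identically, $S_\theta$ is not admissible.
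\end{theorem}

\begin{proof}
Take $\pi\Omega=\Omega_\parallel$ in (\ref{Spi}). Both $\im\pi$ and $\ker\pi^\dagger$ are then $\{X:\theta\wedge X=0\}$. The equation $\pi^\dagger\Sigma'=0$ fixes $\Sigma$ algebraically, through $F_\parallel=-*(dC)_\perp$. Substituting this value gives (\ref{Sth}), so the two actions are equivalent.

Write $\Sigma=\theta\wedge\sigma$. Then $d\Sigma=k$ implies $\theta\wedge k=\theta\wedge d\theta\wedge\sigma$. If $\theta\wedge d\theta=0$, this restricts $k$ and (B) fails.

If $\theta\wedge d\theta\ne0$, the Pfaff--Darboux theorem gives local coordinates $(w,y^1,y^2,y^3)$ in which, after a rescaling, $\theta=dy^3-y^2dy^1$. Rescaling $\theta$ does not change the action. We may thus assume that $\theta$ involves only the three coordinates $y^i$ and that $\eta=\theta\cdot\curl\theta\neq0$. For any function $u$,
\[
\theta\cdot\curl(u\theta)=\eta\,u .
\]
This is the identity behind Rumin's reduction~\cite{Rumin}. It shows that $\gamma u=u\theta$ and $\alpha b=\eta^{-1}\theta\cdot b$ solve (\ref{key}) with $m=1$. Both spaces in (\ref{im}) are then $\{X:\theta\wedge X=0\}$. The solvability and counting arguments of Section~\ref{min} used $\pi$ only through these spaces. They give (B) and $\nu\le3$, and Theorem~\ref{t1} gives equality.
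\end{proof}

For $\theta=dt$, the free part of (\ref{Sth}) is the Schwarz--Sen action~\cite{SS}. The same expression with a general one-form occurs in~\cite{PST}, where a multiplier forces the one-form to be closed. Theorem~\ref{t4} concerns the opposite case. Non-integrability removes the symmetries $\delta A=\lambda\theta$, $\delta C=\lambda'\theta$ that obstruct local coupling to currents, at the cost of one degree of freedom.

The rotating field $\mathbf B^{\rm ext}=B_0(\sin\omega t,\cos\omega t,0)$ of~\cite{source} supplies a suitable background. Put
\[
\theta=\sin\omega t\,dx+\cos\omega t\,dy,\qquad \theta'=\cos\omega t\,dx-\sin\omega t\,dy .
\]
Then $\theta\wedge d\theta=\omega\,dt\wedge dx\wedge dy$, and for $\omega\ne0$ the construction holds on all of $\mathbb R^4$ with $w=z$. The external field is $\bar F=B_0\,dz\wedge\theta'$, so $j=0$ and $k=\omega B_0\,dt\wedge dz\wedge\theta$. A regular solution is
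\begin{align*}
A&=\frac{B_0}{\omega}\,(\sin\omega y\,\sin\omega t-\sin\omega x\,\cos\omega t)\,dz-B_0\,z\,\theta',\\
C&=\frac{B_0}{\omega}\bigl[(1-\cos\omega y)\cos\omega t\,dx-(1-\cos\omega x)\sin\omega t\,dy\bigr],
\end{align*}
with $\Sigma=\omega B_0\,z\,\theta\wedge dt$. Direct differentiation gives $d\Sigma=k$ and $dC=*(dA+\Sigma)$. The components of $F=dA+\Sigma$ are
\begin{align*}
\mathbf E&=-B_0\,(0,\ 0,\ \sin\omega y\,\cos\omega t+\sin\omega x\,\sin\omega t),\\
\mathbf B&=B_0\,\bigl((\cos\omega y-1)\sin\omega t,\ (\cos\omega x-1)\cos\omega t,\ 0\bigr).
\end{align*}
These are the induced fields of~\cite{source}, now obtained from an action with three degrees of freedom instead of four.

\section{Potential Detectability of the Extra Modes}

For prescribed currents, $F$ obeys (\ref{max}) exactly in every admissible action, so measurements of $F$ alone cannot reveal the extra modes. Nor can they be made heavy in a translation invariant theory. By Theorem~\ref{t2}, no mass term or finite set of further bosonic fields can leave fewer than $4N$ gapless degrees of freedom while keeping the action admissible.

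The extra mode of the minimal action need not carry negative energy, as the field $C$ in (\ref{pseudo}) does. Take the static helix $\theta=\sin qz\,dx+\cos qz\,dy$ with $q\ne0$, for which $w=t$. Without currents, the gauge invariant Noether current of (\ref{Spi}) for time translations is
\[
\tfrac12\,(F\wedge i_t{*F}-i_tF\wedge*F)+i_t\Sigma\wedge\Sigma' .
\]
By (\ref{hom}) we have $i_t\Sigma=0$. The extra mode is static, and the energy is $\frac12\int(\mathbf E^2+\mathbf B^2)\,d^3x$.

Test charges coupled to $A$ and $C$ feel $dA=F-\Sigma$ and $dC=*F-\Sigma'$. They therefore obey the Lorentz force law wherever the string fields vanish, as in Zwanziger's theory. We do not claim to remove this restriction, whose origin is discussed in~\cite{RR}. Whether a quantization condition can make $\theta$ unobservable for dynamical quantum charges is left open.

\appendix
\section{Two Lemmas on Differential Operators}

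The order filtration of $D$ has graded ring $\KK[p_0,\dots,p_3]$. The principal symbol extends multiplicatively to $Q$, where it takes values in homogeneous rational functions of $p$.

\begin{lemma}\label{hart}
Let $I\neq0$ be a left ideal with $e(D/I)=0$. If $q\in Q$ and $Iq\subset D$, then $q\in D$.
\end{lemma}

\begin{proof}
The symbols of the elements of $I$ have no common factor, since a common factor of degree $l>0$ would give $e(D/I)\ge l$. If $q\neq0$, the denominator of its symbol divides all of them, so the symbol of $q$ is a polynomial. In particular $q$ has non-negative order. Subtracting an element of $D$ with the same symbol lowers the order and preserves the hypothesis. After finitely many steps the remainder is zero.
\end{proof}

\begin{lemma}\label{even}
If $K=K^\dagger$, then $e(\cT)$ is even.
\end{lemma}

\begin{proof}
The space $Q^nK$ carries the non-degenerate Hermitian form $\langle rK,sK\rangle=rKs^\dagger$. A \emph{lattice} is a finitely generated $D$-submodule that spans this space. Its dual is $\cL^\#=\{v:\langle v,\cL\rangle\subset D\}$, which is $\operatorname{Hom}_D(\cL,D)$ made into a left module by $\dagger$. For $\cE=D^nK$ we have $\cE^\#=\cG$, so $\cT=\cE^\#/\cE$.

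For a finitely generated module $\mathcal N$ with a good filtration, $\operatorname{Ext}^1_D(\mathcal N,D)$ has a good filtration whose graded module is a subquotient of $\operatorname{Ext}^1_{\operatorname{gr}D}(\operatorname{gr}\mathcal N,\operatorname{gr}D)$~\cite{Dmod}. If $\mathcal N$ is torsion, the latter has the same length as $\operatorname{gr}\mathcal N$ at every prime of height one. Hence $e(\operatorname{Ext}^1_D(\mathcal N,D))\le e(\mathcal N)$. For lattices $\cL_0\subset\cL_1$, the quotient $\cL_0^\#/\cL_1^\#$ embeds in $\operatorname{Ext}^1_D(\cL_1/\cL_0,D)$. Therefore
\begin{equation}
e(\cL_0^\#/\cL_1^\#)\le e(\cL_1/\cL_0). \label{dual}
\end{equation}
If both lattices are free they equal their double duals, and (\ref{dual}) is an equality.

Choose an orthogonal basis $v_i$ of $Q^nK$, scaled to lie in $\cE$, and let $\cE_0=\bigoplus Dv_i$. A common right denominator $\xi$ for the coordinates of the generators of $\cE$ gives a free lattice $\cE_1=\bigoplus D\xi^{-1}v_i$ containing $\cE$. The inequalities (\ref{dual}) for $\cE_0\subset\cE$ and $\cE\subset\cE_1$ add up to the equality for $\cE_0\subset\cE_1$. So both are equalities.

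Put $k_i=\langle v_i,v_i\rangle\in D$. Then $\cE_0^\#/\cE_0\cong\bigoplus D/Dk_i$, and the chain $\cE_0\subset\cE\subset\cE^\#\subset\cE_0^\#$ gives
\[
e(\cT)=\sum_i\operatorname{ord}k_i-2\,e(\cE/\cE_0).
\]
Each $k_i$ is a non-zero self-adjoint scalar operator with real coefficients. Its symbol is even in $p$, so its order is even.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Dirac} P. A. M. Dirac, Proc. Roy. Soc. {\bf A133} (1931) 60; Phys. Rev. {\bf 74} (1948) 817.

\bibitem{CF} N. Cabibbo and E. Ferrari, Nuovo Cimento {\bf 23} (1962) 1147.

\bibitem{two} D. Singleton, Am. J. Phys. {\bf 64} (1996) 452, arXiv:1106.1505; P. Castelo Ferreira, J. Math. Phys. {\bf 47} (2006) 072902, hep-th/0510063; D. O. R. Azevedo, O. M. Del Cima, T. S. Dias and E. D. Pereira, arXiv:2607.25226.

\bibitem{source} P. Castelo Ferreira, \emph{A Pseudo-Photon in Non-Trivial Background Fields}, Phys. Lett. {\bf B651} (2007) 74; with erratum in hep-ph/0609239.

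\bibitem{Zw} D. Zwanziger, Phys. Rev. {\bf D3} (1971) 880.

\bibitem{BG} G. Barnich and A. Gomberoff, \emph{Dyons with potentials: duality and black hole thermodynamics}, arXiv:0705.0632.

\bibitem{SS} S. Deser and C. Teitelboim, Phys. Rev. {\bf D13} (1976) 1592; J. H. Schwarz and A. Sen, Nucl. Phys. {\bf B411} (1994) 35.

\bibitem{PST} P. Pasti, D. Sorokin and M. Tonin, Phys. Lett. {\bf B352} (1995) 59, hep-th/9503182; Phys. Rev. {\bf D52} (1995) R4277, hep-th/9506109. For an earlier attempt at covariantization see A. Khoudeir and N. Pantoja, hep-th/9411235.

\bibitem{MPS} A. Maznytsia, C. R. Preitschopf and D. Sorokin, \emph{Duality of Self-Dual Actions}, hep-th/9805110.

\bibitem{ACR} A. Aggarwal, S. Chakrabarti and M. Raman, \emph{Monopoles, Clarified}, arXiv:2504.16673.

\bibitem{Berk} N. Berkovits, Phys. Lett. {\bf B395} (1997) 28, hep-th/9610134.

\bibitem{RR} D. Rosenbaum, Phys. Rev. {\bf 147} (1966) 891; F. Rohrlich, Phys. Rev. {\bf 150} (1966) 1104.

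\bibitem{Wein} S. Weinberg, Phys. Rev. {\bf 138} (1965) B988.

\bibitem{Rumin} M. Rumin, J. Diff. Geom. {\bf 39} (1994) 281.

\bibitem{Staff} J. T. Stafford, \emph{Module structure of Weyl algebras}, J. London Math. Soc. {\bf 18} (1978) 429.

\bibitem{count} D. S. Kaparulin, S. L. Lyakhovich and A. A. Sharapov, arXiv:1210.6821; S. Lyakhovich and D. Piontkovski, \emph{Degree of freedom count in linear gauge invariant PDE systems}, arXiv:2501.16042.

\bibitem{QR} A. Quadrat and D. Robertz, Acta Appl. Math. {\bf 133} (2014) 187.

\bibitem{Dmod} J.-E. Bj\"ork, \emph{Rings of Differential Operators}, North-Holland, 1979, Chapter 2; R. Hotta, K. Takeuchi and T. Tanisaki, \emph{D-Modules, Perverse Sheaves, and Representation Theory}, Birkh\"auser, 2008, Appendix D.

\end{thebibliography}
\end{document}
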